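\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[width=5.65in,height=7.85in,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\P{{\mathbb{P}}}
\def\CC{{\mathbb{C}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\DD{{\mathcal{D}}}
\def\EE{{\mathcal{E}}}
\def\GG{{\mathcal{G}}}
\def\NN{{\mathcal{N}}}
\def\OO{{\mathcal{O}}}
\def\mm{{\mathfrak m}}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\set}[1]{\left\{#1\right\}}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\title[Splitting types of locally free arrangements]
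{Splitting types of locally free arrangements are not combinatorial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every rank $\ell\geq3$, we construct a connected family of complex
hyperplane arrangements with constant intersection lattice, all of whose proper
localizations are free, in which the generic splitting type of the logarithmic
bundle jumps by an arbitrarily large amount.  So the generalized Terao
conjecture, recently disproved for line arrangements, fails in each rank for a
reason that no proper localization detects.  The bundle of the general member
is stable.  For even $\ell$, that of the special member is the sum of a line
bundle and a pullback of the null correlation bundle.  Both are read off from a
three-term complex which computes the logarithmic derivations of a class of
deletions of multiplicative Shi arrangements.  Terao's conjecture itself is not
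decided here.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be a nonempty central arrangement in $V=\CC^\ell$, with defining forms
$\alpha_H$, and let $S=\CC[x_1,\ldots,x_\ell]$.  The module of
\emph{logarithmic derivations}
\[
D(\A):=\set{\theta\in\Der S\mid \theta(\alpha_H)\in S\alpha_H\ (\forall H\in\A)}
\]
is reflexive, and is graded by the degree of the coefficients.  It decomposes
as $S\theta_E\oplus D_0(\A)$, where $\theta_E$ is the Euler derivation (see
\cite{OT}).  Let $\DD(\A)$ be the sheaf on $\P^{\ell-1}$ associated with
$D_0(\A)$.  We call $\A$ \emph{free} if $D(\A)$ is a free module, and
\emph{locally free} if the localization $\A_X$ is free for every flat
$X\neq0$.  The second condition says that $\DD(\A)$ is a vector
bundle~\cite{MS01}.  On a general line $L$ we have
\[
\DD(\A)|_L\cong\OO_L(-d_2)\oplus\cdots\oplus\OO_L(-d_\ell),
\qquad d_2\leq\cdots\leq d_\ell,
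\]
and $(d_2,\ldots,d_\ell)$ is the \emph{generic splitting type} of $\A$.

Terao's conjecture asserts that the intersection lattice $L(\A)$ decides
whether $\A$ is free.  Over $\CC$ it is known for at most twenty lines, by
Anghel and Stan~\cite{AS}, and it is open in general.  Tsujie~\cite{Ts} has
found a counterexample over $\mathbb F_{121}$.  Cook, Harbourne, Migliore and
Nagel~\cite[Question 7.12]{CHMN} asked whether $L(\A)$ even determines the
generic splitting type of a line arrangement.  An affirmative answer, known as
the generalized Terao conjecture, would have implied Terao's conjecture in rank
three.  It has just been refuted by Anghel, Anghel and Stan~\cite{AAS}, with a
pair of arrangements of $21$ lines.

Taking products carries their example to higher rank, but the products are not
locally free, and it is the locally free case that bears on freeness.  Indeed,
suppose $\A$ is free, $\B$ is not, $L(\A)\cong L(\B)$, and the rank is as small
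as possible.  Then the essentialization of $\B$ is locally free, and the two
bundles have the same Chern classes~\cite{MS01}.  A bundle splits as soon as
its second Chern class agrees with that of its generic splitting
type~\cite{EF}, so the two splitting types must differ.  Consequently, if the
splitting types of locally free arrangements were combinatorial from some rank
$\ell_0$ on, Terao's conjecture would reduce to ranks less than $\ell_0$.  We
show that there is no such $\ell_0$.

\subsection*{Jumps in every rank}
Fix integers $\ell\geq3$ and $e\geq1$, and put $d:=e(2\ell-1)+1$.  Let
\[
U:=\set{t\in\CC^*\mid t^{2ej}\neq1\text{ for }1\leq j\leq\ell-2,
\text{ and } t^{e(\ell-1)}\neq1}.
\]
We call $t\in U$ \emph{special} if $t^{e(\ell-1)}=-1$.  For instance,
$\exp(\pi\sqrt{-1}/e(\ell-1))$ is special.

\begin{define}\label{def:At}
For $t\in U$, the arrangement $\A_t$ consists of the coordinate hyperplanes and
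the hyperplanes
\[
x_i=\zeta t^\epsilon x_j
\qquad(1\leq i<j\leq\ell,\quad \zeta^{2e}=1,\quad \epsilon\in\set{0,1}),
\]
with the following exception: we keep only those with $\zeta^e=1$ when
$(j,\epsilon)=(i+1,1)$, and when $(i,j,\epsilon)=(1,\ell,0)$.
\end{define}

There are $\ell+e\ell(2\ell-3)$ hyperplanes in all.  Let
$\pi\colon\P^{\ell-1}\to\P^{\ell-1}$ be the map that raises each coordinate to
the power $e$.  Stability will mean slope stability.

\begin{theorem}\label{thm:main}
The arrangements $\A_t$, for $t\in U$, are locally free and have isomorphic
intersection lattices.
\begin{itemize}
\item[(1)] If $t$ is not special, then
$\DD(\A_t)(d)\cong\pi^*\big(T_{\P^{\ell-1}}(-1)\big)$.  This bundle is stable,
and each entry of the generic splitting type equals
$d-\lceil e/(\ell-1)\rceil$ or $d-\lfloor e/(\ell-1)\rfloor$.
\item[(2)] If $t$ is special, then $\DD(\A_t)$ is not semistable, and the
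generic splitting type is $(d-e,d,\ldots,d)$.
\end{itemize}
\end{theorem}

The smallest entries differ by $e-\lceil e/(\ell-1)\rceil$, which is positive
for $e\geq2$ and tends to infinity with $e$.  Since $U$ is connected, all the
complements are diffeomorphic, by Randell's isotopy theorem~\cite{R}.

\begin{cor}\label{cor:main}
For every $\ell\geq3$ and every $c$, there are two locally free arrangements of
rank $\ell$, with isomorphic lattices and diffeomorphic complements, such that
the smallest entries of their generic splitting types differ by more than $c$.
\end{cor}

In even rank we can identify the special bundle too.  Recall that a \emph{null
correlation bundle} on $\P^{\ell-1}$ is the cohomology of a complex
$\OO(-1)\to\OO^\ell\to\OO(1)$ defined by a nondegenerate alternating
form~\cite{OSS}.  It is indecomposable, of rank $\ell-2$.

\begin{theorem}\label{thm:null}
If $\ell$ is even and $t$ is special, then
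\[
\DD(\A_t)(d)\cong\OO(e)\oplus\pi^*\NN
\]
for a null correlation bundle $\NN$.  In particular, up to twist, a null
correlation bundle is a summand of a logarithmic bundle on every projective
space of odd dimension at least three.  Moreover, in each even rank
$\ell\geq4$, the lattice of a locally free arrangement does not determine
whether $D_0(\A)$ has a free summand.
\end{theorem}

\subsection*{Deletions of Shi arrangements}
Deleting one hyperplane from a free arrangement leaves an arrangement that is
free or strongly plus-one generated (SPOG), by a theorem of Abe~\cite{A5}.  Abe
and Denham~\cite{AD} extended this to multiarrangements and gave the dual
statement for additions.  Our examples come from deleting many hyperplanes at
once, in a situation where the module can still be computed exactly.

Let $k\geq1$, let $X_i:=x_i^k$, and choose $q\in\CC^*$ with $q^j\neq1$ for
$1\leq j\leq\ell-2$.  The \emph{multiplicative Shi arrangement} is defined by
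\[
Q:=x_1\cdots x_\ell\prod_{i<j}(X_i-X_j)(X_i-qX_j).
\]
Its \emph{outer layers} are the following $\ell$ factors of $Q$:
\[
F_m:=q^{m-1}(X_m-qX_{m+1})\quad(1\leq m<\ell),
\qquad F_\ell:=q^{\ell-1}(X_\ell-X_1).
\]
Putting $\tau:=q^{\ell-1}-1$, we have
\begin{equation}\label{eq:sum}
F_1+\cdots+F_\ell+\tau X_1=0.
\end{equation}
Choose homogeneous factorizations $F_m=f_mg_m$, and let $\A$ be the arrangement
defined by $Q/(g_1\cdots g_\ell)$.  Thus $f_m$ is the part of the layer that we
keep.  By \eqref{eq:sum}, we have a complex of graded modules
\begin{equation}\label{eq:complex}
S[-k]\xrightarrow{\ \varphi\ }
\Big(\bigoplus_{m=1}^\ell S[-\deg f_m]\Big)\oplus S
\xrightarrow{\ \psi\ }S,
\end{equation}
where $\varphi(1)=(g_1,\ldots,g_\ell,X_1)$ and
$\psi(p_1,\ldots,p_\ell,r)=\sum_mp_mf_m+\tau r$.

\begin{theorem}\label{thm:complex}
Let $M=\ker\psi/\im\varphi$.  Then $D_0(\A)\cong M[-k(\ell-1)-1]$.
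\end{theorem}

The jump takes place where the scalar entry $\tau$ vanishes.  We prove
Theorem~\ref{thm:complex} in \S\ref{sec:complex}, and Theorems~\ref{thm:main}
and \ref{thm:null} in \S\ref{sec:jump}.

We fall short of Terao's conjecture itself: none of the $\A_t$ is free.  In
\S\ref{sec:free} we show that this cannot be repaired by choosing other
factorizations, although for $e=1$ the general member is only one hyperplane
away from being free.

Two ingredients come from earlier work.  For $\ell=3$, our family is, after a
change of coordinates, the family $\B_2(g)$ of \cite{AAS} together with its
pullbacks by $\pi$, and we owe to that paper the idea of keeping half of a
layer at a root of unity.  What is new is the case $\ell\geq4$, and
Theorem~\ref{thm:complex}.  The derivations of \S\ref{sec:complex} are
multiplicative versions of the discrete integrals of Suyama--Terao~\cite{ST}
and Suyama--Yoshinaga~\cite{SY}, arranged like the simple-root bases of
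Abe--Terao~\cite{AT}.

\section{Derivations from $q$-difference equations}\label{sec:complex}

This section proves Theorem~\ref{thm:complex}, and we keep its notation.  Let
$z$ be a new variable, and define an $S$-linear operator on $S[z]$ by
\[
\delta w(z):=w(qz)-w(z).
\]
Since $\delta z^j=(q^j-1)z^j$, the operator $\delta$ is bijective on
$Sz\oplus\cdots\oplus Sz^{\ell-2}$, while $\delta z^{\ell-1}=\tau z^{\ell-1}$.
Define
\begin{align*}
h_m&:=z\prod_{j<m}(z-X_j/q)\prod_{j>m+1}(z-X_j)\qquad(1\leq m<\ell),\\
h_\ell&:=z\prod_{1<j<\ell}(z-X_j/q).
\end{align*}
Each of these is monic of degree $\ell-1$ in $z$, with no constant term.  Hence
there is a unique $w_m\in Sz\oplus\cdots\oplus Sz^{\ell-2}$ for which
$\delta w_m=h_m-z^{\ell-1}$.

\begin{lemma}\label{lem:h}~
\begin{itemize}
\item[(1)] The polynomials $h_1,\ldots,h_{\ell-1}$ are linearly independent
over the fraction field of $S$.
\item[(2)] Let $P:=\prod_{j>1}(z-X_j)$.  Then
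$\sum_{m=1}^\ell F_mh_m=-X_1\,\delta P$.
\end{itemize}
\end{lemma}

\begin{proof}
For $m<\ell$, we have $h_m(X_j/q)=0$ if $j<m$, and $h_m(X_m/q)\neq0$.  So the
matrix $(h_m(X_j/q))_{m,j<\ell}$ is triangular and nonsingular, which gives (1).

For (2), let $P_m:=\prod_{j<m}(qz-X_j)\prod_{j>m}(z-X_j)$, so that $P_1=P$.
From the identity
\[
X_m(z-X_{m+1})-X_{m+1}(qz-X_m)=z(X_m-qX_{m+1})
\]
we obtain $X_mP_m-X_{m+1}P_{m+1}=F_mh_m$ for $m<\ell$.  In the same way,
\[
X_\ell P_\ell-X_1P(qz)=qz(X_\ell-X_1)\prod_{1<j<\ell}(qz-X_j)=F_\ell h_\ell.
\]
The sum of these $\ell$ equations telescopes to $X_1P(z)-X_1P(qz)$.
\end{proof}

Now take $(p,r)=(p_1,\ldots,p_\ell,r)\in\ker\psi$.  Write $c_m:=p_mf_m$ and
\[
w:=\sum_{m=1}^\ell c_mw_m-rz^{\ell-1}.
\]
The condition $\sum_m c_m+\tau r=0$ gives
\begin{equation}\label{eq:dw}
\delta w=\sum_{m=1}^\ell c_mh_m.
\end{equation}
Note that we have not divided by $\tau$.  Define a derivation
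$\Theta(p,r):=\sum_iu_ix_i\partial_{x_i}$ by
\[
u_1:=w(X_1)-c_\ell h_\ell(X_1/q),\qquad u_i:=w(X_i)\quad(i\geq2).
\]
The map $\Theta$ is $S$-linear.  Giving $z$ degree $k$, we see that it raises
degrees by $k(\ell-1)+1$.

\begin{lemma}\label{lem:theta}
We have $\Theta(\ker\psi)\subseteq D(\A)$ and
$\Theta(\im\varphi)\subseteq S\theta_E$.
\end{lemma}

\begin{proof}
Any derivation $\sum_iu_ix_i\partial_{x_i}$ is tangent to the coordinate
hyperplanes.  It is tangent to $H=\set{x_i=\gamma x_j}$ if $u_i=u_j$ on $H$.
So let $H\in\A$ be of this form, with $i<j$.  There are two cases.

Suppose that $X_i=X_j$ on $H$.  If $i\geq2$, then $u_i=u_j$ on $H$ by
definition.  If $i=1$, then $u_1-u_j=-c_\ell h_\ell(X_j/q)$ on $H$.  For
$j<\ell$, we have $h_\ell(X_j/q)=0$.  For $j=\ell$, the form $\alpha_H$ divides
$f_\ell$, and hence $c_\ell$.

Suppose instead that $X_i=qX_j$ on $H$.  By \eqref{eq:dw},
\begin{equation}\label{eq:onH}
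w(X_i)-w(X_j)=\sum_{m=1}^\ell c_mh_m(X_j)\quad\text{on $H$.}
\end{equation}
Let $m<\ell$.  Since $X_j=X_i/q$ on $H$, the value $h_m(X_j)$ vanishes there
when $i<m$ or $j>m+1$.  Otherwise $(i,j)=(m,m+1)$, and then $\alpha_H$ divides
$f_m$, and hence $c_m$.  So the right side of \eqref{eq:onH} reduces to
$c_\ell h_\ell(X_i/q)$.  This is zero if $i\geq2$.  If $i=1$, it is exactly the
term that we subtracted in defining $u_1$.  In both cases $u_i=u_j$ on $H$,
which proves the first assertion.

For the second, take $(p,r)=\varphi(1)$, so that $c_m=F_m$ and $r=X_1$.  Then
$w+X_1P$ has degree at most $\ell-2$ in $z$.  It is killed by $\delta$, by
\eqref{eq:dw} and Lemma~\ref{lem:h}(2), so it is an element $\kappa\in S$.  As
$P(X_i)=0$ for $i\geq2$, we get $u_i=\kappa$ for $i\geq2$.  Finally,
\[
F_\ell\,h_\ell(X_1/q)=(X_\ell-X_1)X_1\prod_{1<j<\ell}(X_1-X_j)=-X_1P(X_1),
\]
so $u_1=\kappa$ as well.  Thus $\Theta(\varphi(1))=\kappa\theta_E$.
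\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}.]
Lemma~\ref{lem:theta} provides a graded homomorphism
\[
\overline\Theta\colon M[-k(\ell-1)-1]\rightarrow D(\A)/S\theta_E\cong D_0(\A).
\]
We show that it is an injection between reflexive modules with the same rank
and first Chern class.  Its cokernel is then supported in codimension at least
two, and reflexivity makes it an isomorphism.

The forms $F_1,\ldots,F_{\ell-1},X_1$ vanish together only at the origin, so
the same holds for the entries of $\varphi$.  Therefore $\coker\varphi$ is
locally free away from the origin.  It has depth at least $\ell-1\geq2$, so it
is reflexive.  The module $M$ is the kernel of a nonzero map
$\coker\varphi\to S$, and hence is reflexive of rank $\ell-1$.

Since $f_1$ and $f_2$ are coprime, $\coker\psi$ is supported in codimension at
least two.  So $c_1(\widetilde M)=k-\sum_m\deg f_m$, and the source of
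$\overline\Theta$ has
\[
-c_1=(\ell-1)\big(k(\ell-1)+1\big)-k+\sum_m\deg f_m
=\ell-1+k\ell(\ell-2)+\sum_m\deg f_m.
\]
On the other hand, $\Der S/D(\A)$ has length one at the generic point of each
hyperplane, so $-c_1(\DD(\A))=\abs{\A}-1$.  The two numbers agree, because
\[
\abs{\A}=\ell+k\ell(\ell-1)-\sum_m(k-\deg f_m).
\]

Injectivity may be checked over the fraction field of $S$.  There, since
$g_\ell\neq0$, each class in $M$ has a representative $(p,r)$ with $p_\ell=0$,
and then $u_i=w(X_i)$ for all $i$.  Suppose that $\Theta(p,r)$ is a multiple of
$\theta_E$.  The polynomial $w$ has degree at most $\ell-1$ and takes the same
value at the $\ell$ distinct points $X_i$, so it is constant.  Its constant
term is zero, so $w=0$.  By \eqref{eq:dw} and Lemma~\ref{lem:h}(1), every $c_m$
is zero.  Hence $p=0$, and $w=-rz^{\ell-1}$ shows that $r=0$.
\end{proof}

We record the two ways in which \eqref{eq:complex} defines a vector bundle.

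\begin{cor}\label{cor:locfree}~
\begin{itemize}
\item[(1)] If $\tau\neq0$, then $\A$ is locally free, and there is an exact
sequence
\[
0\rightarrow S[-k]\xrightarrow{(g_1,\ldots,g_\ell)}
\bigoplus_{m=1}^\ell S[-\deg f_m]\rightarrow M\rightarrow0.
\]
\item[(2)] If $\tau=0$ and $f_1,\ldots,f_\ell$ have no common zero in
$\P^{\ell-1}$, then $\A$ is locally free.
\end{itemize}
\end{cor}

\begin{proof}
In both cases $\psi$ is surjective at each point of $\P^{\ell-1}$.  We saw that
$\varphi$ is injective at each point, so $\widetilde M$ is a vector bundle.  If
$\tau\neq0$, we can solve $\psi(p,r)=0$ for $r$, which gives the sequence.
\end{proof}

\section{The jump}\label{sec:jump}

We now return to the arrangements $\A_t$.  Put
\[
k=2e,\qquad s=t^e,\qquad q=s^2,\qquad y_i=x_i^e.
\]
Then $\A_t$ is the arrangement of Theorem~\ref{thm:complex} for the
factorizations
\begin{equation}\label{eq:halves}
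\begin{aligned}
f_m&=y_m-sy_{m+1}, & g_m&=q^{m-1}(y_m+sy_{m+1})\qquad(m<\ell),\\
f_\ell&=y_\ell-y_1, & g_\ell&=q^{\ell-1}(y_\ell+y_1).
\end{aligned}
\end{equation}
For $t\in U$, we have $\tau=0$ if and only if $t$ is special.  Regarded as
linear forms in $y_1,\ldots,y_\ell$,
\begin{equation}\label{eq:indep}
\begin{aligned}
&f_1,\ldots,f_\ell\text{ are independent}&&\iff s^{\ell-1}\neq1,\\
&g_1,\ldots,g_\ell\text{ are independent}&&\iff(-s)^{\ell-1}\neq-1.
\end{aligned}
\end{equation}
The first condition holds throughout $U$, so every $\A_t$ is locally free, by
Corollary~\ref{cor:locfree}.  Since $d=k(\ell-1)+1+e$,
Theorem~\ref{thm:complex} says that $\EE_t:=\DD(\A_t)(d)$ is the cohomology of
\begin{equation}\label{eq:monad}
\OO(-e)\xrightarrow{(g,\,y_1^2)}\OO^\ell\oplus\OO(e)
\xrightarrow{(f,\,\tau)}\OO(e).
\end{equation}

\begin{lemma}\label{lem:lattice}
The lattice $L(\A_t)$ does not depend on $t\in U$.
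\end{lemma}

\begin{proof}
View the hyperplane $x_i=\gamma x_j$ as an edge of a graph on
$\set{1,\ldots,\ell}$, with gain $\gamma$ from $i$ to $j$ and $\gamma^{-1}$
from $j$ to $i$.  A cycle is \emph{balanced} if the product of its gains is
$1$.  The dimension of the intersection of a set of hyperplanes is the number
of components of the corresponding spanning subgraph that carry no coordinate
hyperplane and no unbalanced cycle.  So it suffices to show that the set of
balanced cycles is independent of $t$.

A cycle has gain $\zeta t^a$, where $\zeta^{2e}=1$ and neither $\zeta$ nor $a$
depends on $t$.  If $a=0$, there is nothing to prove.  We claim that a cycle
with $a\neq0$ is never balanced.  Reversing it if necessary, assume $a>0$.  If
it is balanced, then $t^{2ea}=1$, so $a\geq\ell-1$.

Each step to a larger vertex contributes $0$ or $1$ to $a$, and each step to a
smaller vertex contributes $0$ or $-1$.  A cycle has at most $\ell$ steps, and
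at least one goes down.  So the cycle must be $1\to2\to\cdots\to\ell\to1$, with
$\epsilon=1$ on the first $\ell-1$ edges and $\epsilon=0$ on the last.  These
are precisely the exceptional edges of Definition~\ref{def:At}, so
$\zeta^e=1$.  Balance now forces $t^{e(\ell-1)}=1$, contrary to $t\in U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1).]
Here $s^{\ell-1}\neq\pm1$, so the $g_m$ form a basis for the span of the $y_i$,
by \eqref{eq:indep}.  After a change of basis, Corollary~\ref{cor:locfree}(1)
gives
\[
0\rightarrow\OO(-e)\xrightarrow{(x_1^e,\ldots,x_\ell^e)}\OO^\ell
\rightarrow\EE_t\rightarrow0,
\]
which is the pullback by $\pi$ of the Euler sequence of the tangent bundle.

Let $1\leq p\leq\ell-2$.  The bundle $\wedge^p\EE_t$ has a resolution of length
$p$ whose $i$th term is a sum of copies of $\OO(-ie)$.  Line bundles on
$\P^{\ell-1}$ have no cohomology in degrees $1,\ldots,\ell-2$, so
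$H^0(\wedge^p\EE_t(j))=0$ for $j<0$.  A subsheaf of rank $p$ and first Chern
class $c$ yields a nonzero section of $\wedge^p\EE_t(-c)$, so $c\leq0$.  As
$c_1(\EE_t)=e>0$, the bundle is stable.

On a general line $L$, the $x_i$ restrict to pairwise independent binary linear
forms.  For $j\geq0$, consider the map
\[
H^0(\OO_L(j))^\ell\rightarrow H^0(\OO_L(e+j))
\]
given by their $e$th powers.  By apolarity (compare \cite{GS}), the annihilator
of its image is the space of binary forms of degree $e+j$ that vanish to order
$j+1$ at $\ell$ distinct points.  This space has dimension
$\max\set{0,e+j+1-\ell(j+1)}$, so the map has maximal rank.

Its kernel and cokernel are $H^0$ and $H^1$ of $\EE_t^\vee(j)|_L$.  Thus, for
every $j\geq0$, one of these two groups is zero, and the first is also zero for
$j<0$.  It follows that the degrees of the $\ell-1$ summands of $\EE_t|_L$
differ by at most one.  They add up to $e$, which gives the stated type.
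\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2).]
Now $\tau=0$, so the summand $\OO(e)$ in \eqref{eq:monad} lies in the kernel of
the second map.  We obtain an exact sequence
\begin{equation}\label{eq:special}
0\rightarrow\OO(e)\rightarrow\EE_t\rightarrow\GG\rightarrow0,
\end{equation}
where $\GG$ is the cohomology of
\begin{equation}\label{eq:G}
\OO(-e)\xrightarrow{\ g\ }\OO^\ell\xrightarrow{\ f\ }\OO(e).
\end{equation}
The slope of $\EE_t$ is $e/(\ell-1)<e$, so $\EE_t$ is not semistable.  The
sheaf $\GG$ is locally free wherever $g\neq0$.

Consider the line $L_0=\set{x_3=\cdots=x_\ell=0}$.  On $L_0$, write
$g=y_1v_1+y_2v_2$ and $f=y_1\lambda_1+y_2\lambda_2$, with $v_i\in\CC^\ell$ and
$\lambda_i\in(\CC^\ell)^*$.  The relation $\sum_mf_mg_m=0$ says that
\[
\lambda_1(v_1)=\lambda_2(v_2)=0,\qquad\lambda_2(v_1)=-\lambda_1(v_2).
\]
By \eqref{eq:halves}, only $m=1$ contributes to $\lambda_1(v_2)$, and
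$\lambda_1(v_2)=s\neq0$.  Therefore
\[
\CC^\ell=\langle v_1,v_2\rangle\oplus(\ker\lambda_1\cap\ker\lambda_2).
\]
Accordingly, on $L_0$ the complex \eqref{eq:G} is the sum of the Koszul complex
on $y_1,y_2$, which is exact, and a trivial bundle of rank $\ell-2$.  So $g$
has no zeros on $L_0$, and $\GG|_{L_0}$ is trivial.

Both properties are open, so they hold on a general line $L$.  The sequence
\eqref{eq:special} remains exact on $L$, and it splits there because
$H^1(\OO_L(e))=0$.  Hence $\EE_t|_L\cong\OO_L(e)\oplus\OO_L^{\ell-2}$.
\end{proof}

Together with Lemma~\ref{lem:lattice}, this completes the proof of
Theorem~\ref{thm:main}, and hence of Corollary~\ref{cor:main}.

\begin{proof}[Proof of Theorem~\ref{thm:null}.]
Since $\ell$ is even and $s^{\ell-1}=-1$, we have $(-s)^{\ell-1}=1$.  By
\eqref{eq:indep}, the $f_m$ and the $g_m$ are both bases for the span of the
$y_i$.  In particular, $y_1^2=\sum_mb_mg_m$ for some forms $b_m$ of degree $e$.
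The automorphism
\[
(p,r)\mapsto\Big(p,\ r-\sum_mb_mp_m\Big)
\]
of $\OO^\ell\oplus\OO(e)$ preserves the map $(f,0)$ and carries $(g,y_1^2)$ to
$(g,0)$.  So $\EE_t\cong\OO(e)\oplus\GG$.

Write $f=Cg$, with $C$ an invertible constant matrix.  The $g_m$ are
algebraically independent and $\sum_mf_mg_m=0$, so $C$ is alternating.  Thus
\eqref{eq:G} is the pullback by $\pi$ of a complex defining a null correlation
bundle.

Taking $e=1$ gives the second assertion.  The third follows by comparison with
Theorem~\ref{thm:main}(1), because a stable bundle is indecomposable.
\end{proof}

\begin{example}
For $\ell=3$ and $e=2$, we recover the $21$ lines of \cite{AAS}, with splitting
types $(10,10)$ and $(9,11)$.  For $\ell=4$ and $e=2$, we get $44$ planes in
$\P^3$, with types $(14,14,15)$ and $(13,15,15)$.

For $\ell=4$ and $e=1$, there are $24$ planes, and the special values of $t$
are the primitive sixth roots of unity.  The bundle $\DD(\A_t)$ is
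$T_{\P^3}(-9)$ in general, and becomes $\OO(-7)\oplus\NN(-8)$ at those two
values.  Here the generic splitting type is $(7,8,8)$ throughout, although the
bundle changes.
\end{example}

\section{Freeness does not jump}\label{sec:free}

It is natural to try to choose the factorizations $F_m=f_mg_m$ so that the
general member is free and the special one is not.  We finish by showing that
this is impossible.

If $\tau=0$ and the $f_m$ have a common zero in $\P^{\ell-1}$, then $\A$ has a
balanced cycle made of one hyperplane from each outer layer.  That cycle is
unbalanced when $\tau\neq0$, so the lattice changes.  Families with constant
lattice are therefore covered by the following statement.

\begin{prop}\label{prop:free}
Let $\A$ be as in Theorem~\ref{thm:complex}.  Suppose that $\tau\neq0$, or that
$f_1,\ldots,f_\ell$ have no common zero in $\P^{\ell-1}$.  Then $\A$ is free if
and only if some $g_m$ is constant.
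\end{prop}

\begin{proof}
If $\tau\neq0$, this follows from the sequence in
Corollary~\ref{cor:locfree}(1), which is a minimal resolution unless some $g_m$
is constant.  So assume that $\tau=0$.

Suppose $g_m$ is constant.  By \eqref{eq:sum}, the form $f_m$ lies in the ideal
generated by the other $f_j$.  These $\ell-1$ forms then have no common zero in
$\P^{\ell-1}$, so one of them is constant.  Hence $\psi$ is a split surjection
and $\varphi$ is a split injection, and $M$ is free.

Suppose no $g_m$ is constant.  Then $\coker\varphi$ is not free, and has depth
$\ell-1\geq2$.  If $\psi$ is surjective, then $\coker\varphi\cong M\oplus S$,
so $M$ is not free.  Otherwise, $I=\im\psi$ is primary to the maximal
homogeneous ideal $\mm$.  The sequence $0\to M\to\coker\varphi\to I\to0$ embeds
$H^1_\mm(I)\cong S/I\neq0$ in $H^2_\mm(M)$.  Since $\ell\geq3$, again $M$ is
not free.
\end{proof}

\begin{rem}
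Let $e=1$, and let $H$ be the hyperplane $g_1=0$.  If $t$ is not special, then
$\A_t\cup\set{H}$ is free, by Proposition~\ref{prop:free}, and $\A_t$ is SPOG.
If $t$ is special, the $\ell-1$ forms $f_2,\ldots,f_\ell$ have a common zero.
It lies on $F_1=f_1g_1=0$, by \eqref{eq:sum}, and hence on $H$.  So restoring
the single hyperplane $H$ makes the general member free, but it also creates a
balanced cycle in the special member.  Whether freeness can jump in a family of
complex arrangements with constant lattice remains open.
\end{rem}

\end{document}
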